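\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\M{\widetilde M}
\def\g{\gamma}
\def\e{\varepsilon}
\def\oG{\overline G}
\def\Vol{\operatorname{Vol}}

\begin{document}

\title{Maximal stochastic entropy for manifolds without focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed rank one manifold without focal points, equality in
Guivarc'h's inequality $h\le \ell v$ forces the geodesic flow to be
Anosov. In any rank, the equality $4\lambda_0=h$ characterizes the locally
symmetric spaces among closed manifolds without focal points.
\end{abstract}

\maketitle

\section{Introduction}

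Let $M$ be a closed connected Riemannian manifold of dimension at least
two, and let $p(t,x,y)$ be the heat kernel of $\Delta=\mathrm{Div}\,\nabla$
on its universal cover $\M$. We write $\lambda_0$ for the bottom of the
spectrum of $-\Delta$ on $\M$. The linear drift, the stochastic entropy and
the volume entropy are
\begin{align*}
\ell&=\lim_{t\to\infty}\frac1t\int d(x,y)\,p(t,x,y)\,dy,\\
h&=\lim_{t\to\infty}-\frac1t\int p(t,x,y)\ln p(t,x,y)\,dy,\\
v&=\lim_{t\to\infty}\frac1t\ln\Vol B(x,t).
\end{align*}
By \cite{L1}, \cite{Gu} and \cite{L3}, these numbers satisfy
\begin{equation}\label{ineq}
4\lambda_0\stackrel{(a)}{\le}h\stackrel{(b)}{\le}\ell v\le v^2,
\qquad \ell^2\le h.
\end{equation}

Suppose that $M$ has no focal points. Ledrappier and Shu
\cite[Theorem 1.1]{LS} showed that each of the equalities
\begin{equation}\label{LS}
4\lambda_0=v^2,\qquad h=\ell^2,\qquad h=v^2,\qquad \ell=v
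\end{equation}
holds if and only if $M$ is locally symmetric. They left open the equality
cases of (a) and (b), which are the subject of this paper. Write the de
Rham decomposition as $\M=X_0\times X_1\times\cdots\times X_k$, with $X_0$
the Euclidean factor, and let $\ell_i,h_i,v_i$ be the invariants of $X_i$.

\begin{theo}\label{main}
Let $M$ be a closed connected Riemannian manifold without focal points.
\begin{itemize}
\item[i)] The equality $4\lambda_0=h$ holds if and only if $M$ is locally
symmetric.
\item[ii)] The equality $h=\ell v$ holds if and only if either $M$ is
locally symmetric, or every $X_i$, $i\ge1$, is a nonsymmetric space of
dimension at least three whose geodesic flow is Anosov, with
$h_i=\ell_iv_i$ and with $\ell_i/v_i$ independent of $i$.
\end{itemize}
\end{theo}

A geodesic has rank one if it carries no nonzero parallel Jacobi field
orthogonal to it, and a manifold has rank one if some geodesic does.
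Without focal points, the geodesic flow is Anosov exactly when
\emph{every} geodesic has rank one (\cite[Corollary 3.3]{Eb}). So in a rank
one manifold, a single geodesic of higher rank makes (b) strict.

\begin{cor}\label{cor}
Let $M$ be a closed connected manifold without focal points. Assume that
$\M$ is irreducible and that the geodesic flow is not Anosov. Then either
$M$ is locally symmetric and all the inequalities \eqref{ineq} are
equalities, or all of them are strict.
\end{cor}

For example, $h<\ell v$ for every rank one metric without focal points on a
closed manifold whose fundamental group is not Gromov hyperbolic.

In negative curvature, Sullivan's conjecture asserts that $h=\ell v$ only
for locally symmetric spaces; it holds for surfaces (\cite{Ka}, \cite{L1}).
One therefore expects the second alternative in ii) never to occur. We do
not prove this. What Theorem \ref{main} shows is that the conjecture for
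all manifolds without focal points is equivalent to its Anosov case. Two
neighbouring results in negative curvature have appeared recently. The
preprint \cite{OA} treats Katok's conjecture, in which the Liouville
measure replaces the harmonic measure. Fox \cite{Fo} obtains local symmetry
when the Hilbert distance between harmonic measures is exactly proportional
to $d$. Neither is used here. Part i) was known in negative curvature
through \cite{L2}, as explained in \cite{LS}.

The proof of ii) has two steps. In section 3 we show that, in rank one,
$h=\ell v$ forces the Green function to be comparable to $e^{-vd(x,y)}$ for
all distant pairs of points, including pairs joined by a geodesic of higher
rank. The models for this statement are \cite{L1} in negative curvature,
\cite{BHM2} and \cite{GMM} for random walks on hyperbolic groups, and
\cite{DG} for relatively hyperbolic groups. Dussaule and Gekhtman \cite{DG}
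also showed that abelian parabolic subgroups of rank at least two obstruct
equality. Here no hyperbolicity or Ancona inequality is available at the
outset, and we use a stopping time instead. In section 4 we deduce from the
Green function estimate, in turn, that the space is Gromov hyperbolic, that
its geodesics diverge exponentially, and that its geodesic flow is Anosov.
The reduction to these statements is in section 2, and the bottom of the
spectrum is treated in section 5.

\section{Background and reduction of Theorem \ref{main}}

From now on, $X$ is a complete simply connected Riemannian manifold and
$\Gamma$ is a discrete cocompact group of isometries of $X$. We fix
$o\in X$ and $D_0$ such that every point is within distance $D_0$ of
$\Gamma o$. The Brownian motion generated by $\Delta$ is denoted by
$(Z_t)$, and its law from $x$ by $\P_x$. The letter $C$ denotes a positive
constant that may change from line to line and depends only on $X$,
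$\Gamma$ and choices made once and for all. We write $A\asymp B$ for
$C^{-1}B\le A\le CB$.

\subsection{Convexity}\label{convex}
Assume that $X$ has no focal points. We use the following facts, for which
see \cite{O} and \cite{E}. Two points $x,y$ are joined by a unique geodesic
segment $[x,y]$, and the function $d_y=d(y,\cdot)$ is convex. Hence the map
$\phi^y_t$ that moves each point a distance $t$ towards $y$ has a
differential of norm at most one on $\{d_y>t\}$. For two unit speed rays
with the same origin, $d(\g(t),\g'(t))$ is nondecreasing. Every class $\xi$
of asymptotic rays contains exactly one ray from each point. The Busemann
function $b_\xi$ is $C^2$, with uniformly bounded Hessian. The set of
classes is $X(\infty)$, and $\widehat X=X\cup X(\infty)$ carries the cone
topology.

\subsection{Spaces of rank one}\label{rankone}
Assume in addition that $X$ has rank one and dimension at least two. The
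first three facts below are in \cite[Section 6]{W}, which extends
\cite[Chapter III]{B}; see also \cite[Lemmas 3.4 and 3.5]{LS}. The fourth
is \cite[Lemma 3.7, Theorem 3.12 and Section 3.7]{LS}, combined with
\cite{Br}. As in \cite[Section 2.4]{LS}, the action of $\Gamma$ need not be
free.
\begin{itemize}
\item[(R1)] If $c$ is a rank one geodesic, there are neighborhoods $U_\pm$
of $c(\pm\infty)$ in $\widehat X$ such that every geodesic segment from
$U_-$ to $U_+$ meets $B(c(0),1)$.
\item[(R2)] If moreover $a\in\Gamma$ translates $c$ in the positive
direction, then for every neighborhood $W$ of $c(+\infty)$ one has
$a^{-n}(\widehat X\setminus W)\subset U_-$ for large $n$.
\item[(R3)] The endpoints of such axes are dense in $X(\infty)$. If $\xi$
is one of them, $\eta\ne\xi$, and $V,W$ are neighborhoods of $\xi,\eta$,
then $f(\widehat X\setminus W)\subset V$ for some $f\in\Gamma$.
\item[(R4)] The group $\Gamma$ is not amenable, so $\lambda_0>0$ and $v>0$.
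Almost every Brownian path converges to a point of $X(\infty)$, and the law
of the limit has full support.
\end{itemize}

\subsection{Green function}
In this subsection we only assume $\lambda_0>0$. Set
\[
G(x,y)=\int_0^\infty p(t,x,y)\,dt,\qquad \oG=\min(G,1),\qquad
\rho=-\ln\oG.
\]
Since $X$ has bounded geometry, $p(t,x,y)\le Ce^{-\lambda_0t}$ for $t\ge1$,
and $G(x,y)\to0$ as $d(x,y)\to\infty$. Moreover $G\asymp\oG$ when
$d(x,y)\ge1$, and the probability of hitting $B(y,1)$ from $x$ is
$\asymp\oG(x,y)$. The Harnack inequality and the superharmonicity of
$\oG(\cdot,y)$ give
\begin{equation}\label{rho}
|\rho(x,y)-\rho(x',y)|\le C(1+d(x,x')),\qquad
\rho(x,y)\le\rho(x,z)+\rho(z,y)+C.
\end{equation}
By the parabolic Harnack inequality \cite{LY}, $p(t,x,y)\le Cp(s,x,y)$ for
$t\ge1$ and $t+1\le s\le t+2$. Therefore
\begin{equation}\label{sum}
\sum_{n\ge0}p(t+n,x,y)\le C\,\oG(x,y)\qquad(t\ge1).
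\end{equation}

Let $\Sigma$ be a closed set, $\Sigma^1$ its $1$-neighborhood and $\sigma$
its hitting time. If $d(y,\Sigma)\ge1$, then
\begin{equation}\label{cross}
\E_x\big[G(Z_\sigma,y);\ \sigma<\infty\big]\le
C\int_{\Sigma^1}\oG(x,z)\,\oG(z,y)\,dz.
\end{equation}
To see this, cover $\Sigma$ by the unit balls centered at a maximal
$1$-separated subset, and use the hitting estimate and \eqref{rho} on each
ball.

The flux of $G(x,\cdot)$ through each regular level set is one. For
$\e>0$ and $u_\e=\oG(x,\cdot)^{1/2+\e}$, the coarea formula thus gives
\begin{equation}\label{energy}
\lambda_0\int u_\e^2\le\int|\nabla u_\e|^2=\frac{(1/2+\e)^2}{2\e}.
\end{equation}
The inequality is obtained from the compactly supported functions
$(u_\e-\delta)^+$ by letting $\delta\to0$. The next lemma is well known
(cf.\ \cite{K}, \cite{BHM1}).

\begin{lem}\label{speed}
For every $x$, one has $\E_x\rho(x,Z_t)/t\to h$ as $t\to\infty$.
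\end{lem}
\begin{proof}
Let $H_t=-\int p\ln p\,dy$, where $p=p(t,x,y)$. By \eqref{sum},
$\E_x\rho(x,Z_t)\le H_t+C$ for $t\ge1$. By Jensen's inequality,
$H_t\le(1+2\e)\E_x\rho(x,Z_t)+\ln\int u_\e^2$ for every $\e>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $h=\ell^2$ is among the equalities \eqref{LS}, and $4\lambda_0=v^2$
implies $4\lambda_0=h$, part i) follows from

\begin{prop}\label{bottom}
For any closed connected Riemannian manifold, $4\lambda_0=h$ implies
$\ell^2=h$.
\end{prop}

We turn to ii). By Watkins' rank rigidity theorem \cite{W}, each factor
$X_i$, $i\ge1$, is symmetric of noncompact type or has rank one. It admits
a discrete cocompact group of isometries, and
\[
h=\sum_{i\ge1}h_i,\qquad \ell^2=\sum_{i\ge1}\ell_i^2,\qquad
v^2=\sum_{i\ge1}v_i^2;
\]
see \cite[Section 2.4]{LS}. Thus $h\le\sum\ell_iv_i\le\ell v$. Since
$v_i>0$ for $i\ge1$, we have $h=\ell v$ exactly when $h_i=\ell_iv_i$ for
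all $i\ge1$ and the ratios $\ell_i/v_i$ are equal. Suppose this is so. If
one of these factors is symmetric, the common ratio is one. Then $\ell=v$,
and $M$ is locally symmetric by \eqref{LS}. Otherwise all of them are
nonsymmetric of rank one, and the proof of ii) is completed by

\begin{theo}\label{anosov}
Let $X$ have no focal points, rank one and dimension at least two. If
$h=\ell v$, then the geodesic flow of $X$ is Anosov. If moreover
$\dim X=2$, the curvature is constant.
\end{theo}

Corollary \ref{cor} follows from Theorem \ref{main} and \eqref{LS}. Theorem
\ref{anosov} is the combination of the following two propositions.

\begin{prop}\label{green}
Let $X$ have no focal points, rank one and dimension at least two. Then
$h=\ell v$ if and only if
\begin{equation}\label{G}
\oG(x,y)\asymp e^{-vd(x,y)}\qquad\text{for all }x,y\in X.
\end{equation}
\end{prop}

\begin{prop}\label{criterion}
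Let $X$ have no focal points and $\lambda_0>0$. If \eqref{G} holds, then
the geodesic flow of $X$ is Anosov. If moreover $\dim X=2$, the curvature
is constant.
\end{prop}

\section{Green function at maximal entropy}

In this section $X$ is as in Proposition \ref{green}. Put $\psi=\rho-vd$.
This is a symmetric $\Gamma$-invariant function of two points, and
\eqref{G} says that it is bounded. By \eqref{rho} and Lemma \ref{speed},
\begin{gather}
|\psi(x,y)-\psi(x',y)|\le C(1+d(x,x')),\label{lip}\\
\psi(x,y)\le\psi(x,z)+\psi(z,y)+v\big(d(x,z)+d(z,y)-d(x,y)\big)+C,
\label{sub}\\
\lim_{t\to\infty}\tfrac1t\,\E_o\psi(o,Z_t)=h-\ell v.\label{rate}
\end{gather}
To bound $\psi(o,ao)$ for a given $a\in\Gamma$, we wait until the Brownian
path makes the displacement $a$ without backtracking. The wait may be very
long, but the mean value of $\psi$ accumulated during it is bounded above
independently of $a$. We proceed in four steps.

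\subsection{Three bottlenecks}

\begin{lem}\label{gates}
There are open sets $V_i\subset V_i'\subset W_i\subset X$, $i=1,2,3$, with
the $W_i$ pairwise disjoint, a finite set $F\subset\Gamma$, and constants
$D,\kappa>0$ such that, for each $i$:
\begin{itemize}
\item[i)] every geodesic segment from $X\setminus W_i$ to
$\overline{V_i'}$, or from $X\setminus V_i'$ to $V_i$, meets $B(o,D)$;
\item[ii)] for each $y\in X$ there is $f\in F$ with $fy\in V_i$;
\item[iii)] if $d(x,o)\le D_0$, then with $\P_x$-probability at least
$\kappa$ the path never leaves $B(o,D)\cup V_i$ and lies in $V_i$ at all
large times.
\end{itemize}
\end{lem}
\begin{proof}
Choose three distinct endpoints of rank one axes, with disjoint open
neighborhoods $W_i$ in $\widehat X$. Take $U_\pm$ open as in (R1) and $n$
as in (R2), and put $V_i'=W_i\cap a^nU_+$. A segment from
$X\setminus W_i$ to $V_i'$ meets $B(a^nc(0),1)$. Repeat the construction
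inside $V_i'$ to get $V_i$, and intersect all these sets with $X$. This
gives i) for large $D$. A point $y$ lies outside $W_j$ for some $j\ne i$,
so ii) follows from (R3).

By (R4), the probability that the path eventually stays in $V_i$ is a
positive harmonic function of $x$. The probability in iii) is harmonic in
$B(o,D)$ and increases to this function as $D\to\infty$. Dini's theorem
gives iii).
\end{proof}

The next bound is due to Knieper \cite{Kn} in nonpositive curvature. The
proof by concatenation is the one used for groups with contracting elements
in \cite{Y}.

\begin{lem}\label{growth}
One has $\Vol B(x,R)\le Ce^{vR}$. Consequently, for $0<\e\le1$ and
$r\ge0$,
\[
\int e^{-(v+\e)d(x,y)}\,dy\le\frac C\e,\qquad
\int_{d(x,y)>r}e^{-2vd(x,y)}\,dy\le Ce^{-vr}.
\]
\end{lem}
\begin{proof}
Let $N(R)$ be the number of $a\in\Gamma$ with $d(o,ao)\le R$, and
$n(R)=N(R)-N(R-1)$. Let $a$ be counted by $n(R)$ and $a'$ by $N(R')$.
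Choose $i$ with $a^{-1}o\notin W_i$ and $f\in F$ with $fa'o\in V_i$. The
segment $[o,afa'o]$ passes within $D$ of $ao$. So the product $afa'$
determines $ao$ up to a bounded distance, and $(a,a')$ up to boundedly many
choices. Hence $n(R)N(R')\le CN(R+R'+C)$. By iteration,
$N(j(R+C))\ge(n(R)/C)^j$. Letting $j\to\infty$ gives
$n(R)\le Ce^{v(R+C)}$.
\end{proof}

We also need a deviation inequality of the kind studied in \cite{MS}.

\begin{lem}\label{deviation}
For all $x,z\in X$,
\[
\E_z\sup_{t\ge0}\big(d(x,z)+d(z,Z_t)-d(x,Z_t)\big)\le C.
\]
\end{lem}
\begin{proof}
With $\beta=d_z-d_x$, the quantity in parentheses is $\beta(Z_t)-\beta(z)$.
Given any point $y$, choose $\varphi\in\Gamma$ with
$d(y,\varphi o)\le D_0$. One of the three sets $\varphi W_i$ contains
neither $x$ nor $z$. By Lemma \ref{gates} i), we have
$|\beta-\beta(\varphi o)|\le2D$ on $\varphi(B(o,D)\cup V_i)$. Put
$L=2D+2D_0+1$. By iii), the path from $y$ never reaches
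$\{\beta=\beta(y)+L\}$ with probability at least $\kappa$. The strong
Markov property gives
$\P_z(\sup_t\beta(Z_t)-\beta(z)>jL)\le(1-\kappa)^j$.
\end{proof}

\subsection{Waiting for a prescribed displacement}
Let $(\mathcal F_n)$ be the Brownian filtration at integer times, possibly
enlarged by independent random variables. For $0<\e\le1$, we call a random
integer $N\ge1$ an \emph{$\e$-time} if, for every $n\ge1$,
\[
\{N\ge n\}\in\mathcal F_n\quad\text{and}\quad
\P_x(N=n\mid\mathcal F_n)=\e\ \text{ on }\{N\ge n\}.
\]
Such an $N$ has the geometric law of mean $1/\e$, and $N+1$ is a stopping
time.

\begin{lem}\label{etime}
If $N$ is an $\e$-time, then $\E_x\psi(x,Z_N)\le C$, with $C$ independent
of $x$, $\e$ and $N$.
\end{lem}
\begin{proof}
By \eqref{sum}, the law of $Z_N$ has density at most
$\e\sum_{n\ge1}p(n,x,y)\le C\e\,\oG(x,y)$. Lemma \ref{growth} gives
\[
\E_x\,e^{\psi(x,Z_N)-\e d(x,Z_N)}\le C\e\int e^{-(v+\e)d(x,y)}\,dy\le C.
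\]
Moreover,
\[
\E_xd(x,Z_N)\le\sum_{n\ge1}\E_x\big[d(Z_{n-1},Z_n);\ N\ge n-1\big]\le C/\e.
\]
The lemma follows from Jensen's inequality.
\end{proof}

\begin{lem}\label{wait}
For every $a\in\Gamma$ there is $\e>0$ with the following property. For
each starting point $x$ there are an $\e$-time $N$ and random
$\varphi\in\Gamma$, $f\in F$, $i\in\{1,2,3\}$ such that
\[
d(Z_N,\varphi o)\le D_0,\qquad \varphi^{-1}x\notin W_i,\qquad
fao\in V_i,\qquad d(Z_{N+1},\varphi fao)\le1.
\]
\end{lem}
\begin{proof}
For each $n\ge1$, choose $\varphi_n,i_n,f_n$ as Borel functions of
$(x,Z_n)$ so that the first three conditions hold at time $n$. The distance
from $Z_n$ to $\varphi_nf_nao$ is bounded in terms of $a$. So the
conditional probability that $Z_{n+1}\in B(\varphi_nf_nao,1)$ is at least
some $\e=\e(a)>0$. Shrink the radius of this ball until the probability is
exactly $\e$. Let $N$ be the first $n$ for which $Z_{n+1}$ lies in the
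smaller ball.
\end{proof}

\subsection{Upper bound for the Green function}

\begin{lem}\label{lower}
If $h=\ell v$, then $\psi\ge-C$.
\end{lem}
\begin{proof}
Fix $a\in\Gamma$; the constants $C$ below do not depend on it. Let $T=N+1$,
with $N$ from Lemma \ref{wait}. The segment $[x,\varphi fao]$ passes within
$D$ of $\varphi o$. Hence \eqref{lip} and \eqref{sub} give
$\psi(x,Z_T)\le\psi(x,Z_N)+\psi(o,ao)+C$. By Lemma \ref{etime},
\[
\E_x\psi(x,Z_T)\le\psi(o,ao)+C\qquad\text{for all }x.
\]

Start from $o$ and apply this stopping rule repeatedly, each time with the
current position as $x$. We obtain stopping times $0=T_0<T_1<\cdots$ with
independent, identically distributed increments of mean $\tau=1+1/\e$. By
\eqref{sub}, Lemma \ref{deviation} and the strong Markov property,
\[
\E_o\psi(o,Z_{T_{j+1}})\le\E_o\psi(o,Z_{T_j})+\psi(o,ao)+C.
\]
For integer-valued stopping times $S,S'$, one has
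$\E\,d(Z_S,Z_{S'})\le C\,\E|S-S'|$. By \eqref{lip} and the law of large
numbers, $\E_o\psi(o,Z_{T_j})$ and $\E_o\psi(o,Z_{\lfloor j\tau\rfloor})$
therefore differ by $o(j)$. Dividing by $j$ and using \eqref{rate}, we get
\[
0=\tau(h-\ell v)\le\psi(o,ao)+C.
\]
Cocompactness and \eqref{lip} extend this bound to all pairs of points.
\end{proof}

We now know that $\oG\le Ce^{-vd}$. This is enough for a weak form of
Ancona's inequality across a bottleneck.

\begin{lem}\label{weak}
If $h=\ell v$, there is $\alpha\in(0,1]$ such that, for $x\notin W_i$ and
$y\in V_i$,
\[
\psi(x,y)\ge\alpha\big(\psi(x,o)+\psi(o,y)\big)-C.
\]
\end{lem}
\begin{proof}
Put $S=\psi(x,o)+\psi(o,y)$, so that $S\ge-C$, and let
$\Sigma=\partial V_i'$. If $d(y,\Sigma)<1$, then $d(o,y)\le D+1$ by Lemma
\ref{gates} i), and \eqref{lip} suffices. Assume $d(y,\Sigma)\ge1$. Every
path from $x$ to $V_i'$ meets $\Sigma$, so the left side of \eqref{cross}
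equals $G(x,y)$. We split the integral on the right at $d(o,z)=r$.

For $d(o,z)\le r$, \eqref{rho} gives
\[
\oG(x,z)\oG(z,y)\le e^{C(1+r)}\,\oG(x,o)\oG(o,y)
\le e^{C(1+r)}e^{-S}e^{-vd(x,y)}.
\]
For every $z\in\Sigma^1$, Lemma \ref{gates} i) gives
$d(x,z)+d(z,y)\ge d(x,y)+2d(o,z)-C$, so by Lemma \ref{lower}
\[
\oG(x,z)\oG(z,y)\le Ce^{-2vd(o,z)}e^{-vd(x,y)}.
\]
With Lemma \ref{growth}, we obtain a constant $A$ such that
$e^{-\psi(x,y)}\le C(e^{Ar-S}+e^{-vr})$ for all $r\ge0$. Take
$r=\max(S,0)/(A+v)$ and $\alpha=v/(A+v)$.
\end{proof}

\subsection{Proof of Proposition \ref{green}}
If $\psi$ is bounded, then $h=\ell v$ by \eqref{rate}. Conversely, assume
$h=\ell v$. In view of Lemma \ref{lower}, it remains to bound $\psi(o,ao)$
from above, uniformly in $a\in\Gamma$.

Start from $o$ and let $T=N+1$ be given by Lemma \ref{wait}. Apply Lemma
\ref{weak} to $\varphi^{-1}o$ and $fao$. Since $\psi\ge-C$, we obtain
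\[
\psi(o,Z_T)\ge\alpha\psi(o,ao)-C.
\]
At time $T$, choose $\varphi'\in\Gamma$ with $d(Z_T,\varphi'o)\le D_0$ and
$i'$ with $o\notin\varphi'W_{i'}$. With probability at least $\kappa$, the
path lies in $\varphi'V_{i'}$ at all large times. On this event, Lemma
\ref{weak} gives, for large $n$,
\[
\psi(o,Z_n)\ge\alpha\psi(o,\varphi'o)-C\ge\alpha^2\psi(o,ao)-C.
\]
Using $\psi\ge-C$ again, we deduce from Fatou's lemma that
\[
\liminf_{n\to\infty}\E_o\psi(o,Z_n)\ge\kappa\alpha^2\psi(o,ao)-C.
\]
On the other hand, a geometric time of mean $1/\e$ that is independent of
the path is an $\e$-time. By Lemma \ref{etime},
$\sum_{n\ge1}\e(1-\e)^{n-1}\E_o\psi(o,Z_n)\le C$ for every $\e\in(0,1)$.
Letting $\e\to0$ shows that the lower limit above is at most $C$. Hence
$\psi(o,ao)\le C$. \qed

\section{A Green function criterion for the Anosov property}

In this section $X$ has no focal points, $\lambda_0>0$, and \eqref{G}
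holds. Geodesics have unit speed.

\subsection{Gromov hyperbolicity}
The first observation is that few points lie almost between two given
points.

\begin{lem}\label{thin}
If $d(x,x')\ge1$, then
\[
\Vol\{z:\ d(x,z)+d(z,x')\le d(x,x')+6\}\le C\,d(x,x').
\]
\end{lem}
\begin{proof}
For $t_0\ge1$,
\[
\int G(x,z)G(z,x')\,dz=\int_0^\infty t\,p(t,x,x')\,dt
\le t_0G(x,x')+Ce^{-\lambda_0t_0/2}.
\]
With $t_0=1+2vd(x,x')/\lambda_0$, the right side is at most
$Cd(x,x')e^{-vd(x,x')}$. On the set in question, the integrand on the left
is at least $C^{-1}e^{-vd(x,x')}$.
\end{proof}

This excludes wide flat strips. We need the following version, which also
excludes approximate ones.

\begin{lem}\label{slope}
There is $l$ with the following property. Let $\sigma$ be a geodesic,
$y\in X$ and $f(s)=d(y,\sigma(s))$. Every interval on which $|f'|\le9/10$
has length at most $l$.
\end{lem}
\begin{proof}
Let $w\ge1$ be an integer and $L=w^2$. Suppose that the interval contains
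$2w+3$ consecutive subintervals of length $3L$. We show that $w\le C$. The
nondecreasing function $f'$ varies by more than $1/w$ on at most $2w$ of
the subintervals. At most two of them meet $\{f\le w\}$, a set of diameter
at most $2w$. After shifting the parameter, we therefore have
\[
f>w\quad\text{and}\quad|f'-m|\le1/w\quad\text{on }[0,3L],
\qquad\text{where }|m|\le9/10.
\]

Put $x=\sigma(0)$, $x'=\sigma(3L)$ and $z=z(s,t)=\phi^y_t(\sigma(s))$ for
$(s,t)\in[L,2L]\times[0,w]$. The curve $c(r)=\phi^y_{rt/s}(\sigma(r))$,
$0\le r\le s$, joins $x$ to $z$. Its velocity is $J-(t/s)\nabla d_y$, where
$J=d\phi^y_{rt/s}(\dot\sigma)$. By section \ref{convex} we have $|J|\le1$,
and $\langle J,\nabla d_y\rangle=f'(r)$. Hence
\[
|\dot c|\le\Big(1-\frac{2t}sf'+\frac{t^2}{s^2}\Big)^{1/2}
\le1-\frac tsf'+\frac{t^2}{2s^2}.
\]
Integrating, and arguing in the same way from $x'$, we get
\[
d(x,z)\le s-mt+2,\qquad d(z,x')\le3L-s+mt+2.
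\]
Thus $d(x,z)+d(z,x')\le d(x,x')+4$ and $|d(x,z)-(s-mt)|\le2$. Also
$d(y,z)=f(s)-t$.

The map $(s,t)\mapsto(s-mt,f(s)-t)$ has Jacobian $mf'-1\le-1/10$. It is
injective, because its second coordinate is strictly monotone along the
level lines of the first. Its image therefore has area at least $wL/10$.
Let $z_1,\dots,z_n$ be a maximal $2$-separated family among the points
$z(s,t)$. The squares of side $8$ centered at $(d(x,z_j),d(y,z_j))$ cover
the image, so $n\ge wL/640$. The balls $B(z_j,1)$ are disjoint and lie in
the set of Lemma \ref{thin}, so $n\le CL$. Hence $w\le C$.
\end{proof}

\begin{lem}\label{hyp}
The space $X$ is Gromov hyperbolic.
\end{lem}
\begin{proof}
We first claim that
\begin{equation}\label{angle}
\cos\angle_z(x,y)\le-9/10\quad\Longrightarrow\quad d(z,[x,y])\le l.
\end{equation}
Let $q$ be the point of $[x,y]$ nearest to $z$, and assume $q\ne z$. Along
the segment from $z$ to $q$, the convex functions $d_x$ and $d_y$ have
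nonpositive derivative at $q$ by the first variation formula. So their
derivatives are nonpositive everywhere on it. At $z$ the sum of the two
derivatives is at least $-|\nabla d_x+\nabla d_y|\ge-1/\sqrt5$. Hence the
derivative of $d_x$ stays in $[-1/\sqrt5,0]$, and Lemma \ref{slope} proves
the claim.

Now let $x,x',y$ be the vertices of a triangle with $y\notin[x,x']$, and
let $q$ be the point of $[x,x']$ nearest to $y$. The function $d_y$ is
nondecreasing from $q$ to $x$. If $d(q,x)>l+1$, let $z\in[q,x]$ be at
distance $l+1$ from $q$. By Lemma \ref{slope} the derivative of $d_y$ at
$z$ exceeds $9/10$, so \eqref{angle} applies at $z$. In all cases
$d(q,[x,y])\le2l+1$, and likewise $d(q,[x',y])\le2l+1$. Every triangle thus
has a point within $2l+1$ of its three sides. This is one of the equivalent
definitions of hyperbolicity (\cite[Chapter 2]{GH}).
\end{proof}

From here on we use standard facts on hyperbolic spaces and groups from
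\cite{GH}. The Gromov boundary is $X(\infty)$, and $\Gamma$ is a
nonelementary hyperbolic group. The Gromov product is
$(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$.

\subsection{Ratios of Green functions}
Let $\g$ be a ray with origin $x$. The function
$\tau(z)=\lim_{s\to\infty}(z|\g(s))_x$ is $1$-Lipschitz, and
$\tau(\g(s))=s$. Put $H_s=\{\tau>s\}$. The next estimate goes back to
\cite{AS} and \cite{An} in negative curvature. Their argument becomes short
under \eqref{G}, and we include it.

\begin{lem}\label{holder}
There is $\theta>0$ such that, for every ray, all $t\ge0$, $T\ge1$,
$z,z'\notin H_t$ and $y,y'\in H_{t+T}$,
\[
\left|\ln\frac{G(z,y)\,G(z',y')}{G(z,y')\,G(z',y)}\right|\le Ce^{-\theta T},
\]
provided $T$ exceeds a constant that depends only on $X$.
\end{lem}
\begin{proof}
By hyperbolicity there is $C_1$ such that, for $s\ge0$ and $L\ge C_1$,
\begin{equation}\label{tree}
d(q,y)\ge d(q,\g(s))+L+d(\g(s+L),y)-C_1
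\qquad(q\in\partial H_s,\ y\in\overline{H_{s+L}}).
\end{equation}
Let $G_s$ be the Dirichlet Green function of $H_s$. For
$y,y'\in\overline{H_{s+L}}$, the estimates \eqref{cross}, \eqref{G} and
\eqref{tree} give
\[
G(y,y')-G_s(y,y')\le Ce^{-2vL}e^{-vd(y,y')}\int e^{-2vd(q,\g(s))}\,dq.
\]
Fix $L$ so large that $G_s\ge G/2$ on
$\overline{H_{s+L}}\times\overline{H_{s+L}}$.

Let $s\ge t$, and let $u$ be a linear combination of $G(z,\cdot)$ and
$G(z',\cdot)$ that is nonnegative on $H_s$. Put $y_0=\g(s+2L)$. On
$\overline{H_{s+L}}$, the function $u$ is at most a multiple of
$G_s(y_0,\cdot)$. Its balayage onto this set, relative to $H_s$, is
therefore a potential. This potential equals $u$ on $H_{s+L}$ and is
harmonic off $\partial H_{s+L}$. So $u=\int G_s(q,\cdot)\,d\mu(q)$ on
$H_{s+L}$, for a positive measure $\mu$ on $\partial H_{s+L}$. By \eqref{G}
and \eqref{tree},
\[
u(y)\asymp e^{-vd(y_0,y)}\int e^{-vd(q,y_0)}\,d\mu(q)
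\qquad(y\in H_{s+2L}).
\]
Applying this also to $G(z,\cdot)$, we find a uniform $K>1$ such that
\begin{equation}\label{bhp}
\sup_{H_{s+2L}}\frac u{G(z,\cdot)}\le K\inf_{H_{s+2L}}\frac u{G(z,\cdot)}.
\end{equation}

Let $M_j$ and $m_j$ be the supremum and the infimum of
$G(z',\cdot)/G(z,\cdot)$ on $H_{t+2jL}$. Then $M_1\le Km_1$. Apply
\eqref{bhp} to $M_jG(z,\cdot)-G(z',\cdot)$ and to
$G(z',\cdot)-m_jG(z,\cdot)$, and add the results. This gives
$M_{j+1}-m_{j+1}\le\frac{K-1}{K+1}(M_j-m_j)$, and the lemma follows.
\end{proof}

\subsection{Equality of cross ratios}
The bounded error in \eqref{G} disappears at infinity. To see this, we
recover cross ratios from translation lengths, following Otal \cite{Ot}.
Put $\rho_1=vd$ and $\rho_2=\rho$.

\begin{lem}\label{ratio}
Let $\eta,\eta',\xi,\xi'\in X(\infty)$ with
$\{\eta,\eta'\}\cap\{\xi,\xi'\}=\emptyset$. As $z,z',y,y'$ tend to
$\eta,\eta',\xi,\xi'$ respectively, the expression
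\[
\rho_k(z,y)+\rho_k(z',y')-\rho_k(z,y')-\rho_k(z',y)
\]
has a limit $[\eta,\eta';\xi,\xi']$, which is the same for $k=1$ and $k=2$.
\end{lem}
\begin{proof}
Set $P_k(z,y)=\rho_k(o,z)+\rho_k(o,y)-\rho_k(z,y)$. We claim that $P_k$ has
a limit $P_k(\eta,\xi)$ at every pair of distinct boundary points. For
$k=2$, apply Lemma \ref{holder} to the rays from $o$ to $\xi$ and to
$\eta$, taking $o$ as one of the poles. For $k=1$, uniqueness of asymptotes
shows that $\nabla d_y\to\nabla b_\xi$ as $y\to\xi$. Hence
$d_y-d_y(o)\to b_\xi$ locally uniformly, where $b_\xi(o)=0$. The minimum of
$d_z+d_y$ is attained along $[z,y]$, which meets a fixed compact set.
Therefore
\begin{equation}\label{min}
P_1(\eta,\xi)=-v\min_X\,(b_\eta+b_\xi).
\end{equation}
The expression in the lemma thus converges to
$P_k(\eta,\xi')+P_k(\eta',\xi)-P_k(\eta,\xi)-P_k(\eta',\xi')$.

For $a\in\Gamma$, the number $|a|=\lim_n\rho_k(o,a^no)/n$ does not depend
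on $k$, by \eqref{G}. Suppose that $a_j^{-1}o\to\eta$ and $a_jo\to\xi$,
with $\eta\ne\xi$. Then $a_j^no\to\xi$ uniformly in $n\ge1$. Since
\[
\rho_k(o,a^{n+1}o)-\rho_k(o,a^no)=\rho_k(o,ao)-P_k(a^{-1}o,a^no),
\]
we get
\begin{equation}\label{length}
|a_j|=\rho_k(o,a_jo)-P_k(\eta,\xi)+o(1).
\end{equation}
Pairs of fixed points of elements of $\Gamma$ are dense, so we may choose
such a sequence $(a_j)$ for $(\eta,\xi)$ and a sequence $(a_j')$ for
$(\eta',\xi')$. As $\eta\ne\xi'$, the products $a_ja_j'$ form such a
sequence for $(\eta',\xi)$, and
\[
\rho_k(o,a_ja_j'o)=\rho_k(o,a_jo)+\rho_k(o,a_j'o)-P_k(\eta,\xi')+o(1).
\]
Applying \eqref{length} three times shows that the limit in the lemma is
$\lim_j(|a_j|+|a_j'|-|a_ja_j'|)$, which does not depend on $k$.
\end{proof}

\begin{lem}\label{diverge}
If $\g(0)=\g'(0)$ and $d(\g(T),\g'(T))\le1$ for some $T\ge0$, then
\[
|\dot\g(0)-\dot\g'(0)|^2\le Ce^{-\theta T}.
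\]
\end{lem}
\begin{proof}
We may assume that $T$ is large. Let $\eta,\xi$ and $\eta',\xi'$ be the
backward and forward endpoints of $\g$ and $\g'$, and define $\tau$ from
the ray $\g|_{[0,\infty)}$. For $s\ge T$, both $\tau(\g(s))$ and
$\tau(\g'(s))$ are at least $T-\frac12$. For $s\ge0$, we have
$\tau(\g(-s))=0$. Since $(\g'(-s)|\g'(T))_{\g(0)}=0$, hyperbolicity gives
$\tau(\g'(-s))\le C$. In particular
$\{\eta,\eta'\}\cap\{\xi,\xi'\}=\emptyset$, and Lemmas \ref{holder} and
\ref{ratio} yield
\[
[\eta,\eta';\xi,\xi']\le Ce^{-\theta T}.
\]
We now compute the same limit from \eqref{min}, with base point $\g(0)$.
The terms for $(\eta,\xi)$ and $(\eta',\xi')$ vanish, and the term for
$(\eta,\xi')$ is nonnegative. The function $b_{\eta'}+b_\xi$ vanishes at
$\g(0)$, has gradient $\dot\g'(0)-\dot\g(0)$ there, and has bounded
Hessian. Its minimum is thus at most $-C^{-1}|\dot\g(0)-\dot\g'(0)|^2$.
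\end{proof}

\subsection{Proof of Proposition \ref{criterion}}
Suppose that the flow is not Anosov. By \cite[Corollary 3.3]{Eb}, some
geodesic $\g$ carries a unit parallel Jacobi field $E$ orthogonal to it.
The symmetric operator $R=R(\cdot,\dot\g)\dot\g$ then satisfies $RE=0$.

For large $T$, put $\e=T^{-3}$ and $y=\exp(\e E(T))$. Let $\g'$ be the
geodesic with $\g'(0)=\g(0)$ and $\g'(T')=y$, where $T'=d(\g(0),y)$. Then
$|T'-T|\le\e$, and section \ref{convex} gives $d(\g(s),\g'(s))\le2\e$ on
$[0,T']$. Write $\g'(s)=(t(s),w(s))$ in Fermi coordinates along $\g$, with
$w$ the normal component. By bounded geometry, $|w|+|\dot w|\le C\e$ on
$[0,T']$, and the geodesic equation reads
\[
\ddot w=-\dot t^{\,2}Rw+O(|w|^2+|w||\dot w|).
\]
Hence $\zeta=\langle w,E\rangle$ satisfies $|\ddot\zeta|\le C\e^2$,
$\zeta(0)=0$ and $\zeta(T')=\e$. For large $T$ it follows that
\[
|\dot\g(0)-\dot\g'(0)|\ge\dot\zeta(0)\ge\frac\e{T'}-C\e^2T'
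\ge\frac1{2T^4}.
\]
This contradicts Lemma \ref{diverge}, so the flow is Anosov.

For surfaces we use Katok's conformal argument \cite{Ka}. Since $X$ has a
Green function, its metric is $e^{2u}g_0$, where $g_0$ is complete of
curvature $-1$ and both $g_0$ and $u$ are $\Gamma$-invariant. The Green
function is conformally invariant, so \eqref{G} gives $|vd-d_0|\le C$. Let
$A$ and $A_0$ be the two areas of $\Gamma\backslash X$. Along a
$g_0$-geodesic of length $T$ we have $T-C\le v\int_0^Te^u$. Along a
geodesic of $X$ of length $T$ we have $vT-C\le\int_0^Te^{-u}$. Average over
the respective Liouville measures and let $T\to\infty$:
\[
A_0\le v\int e^u\,dA_0,\qquad vA\le\int e^{-u}\,dA=\int e^u\,dA_0.
\]
Multiplying, we get $A_0\int e^{2u}dA_0\le(\int e^u\,dA_0)^2$. So $u$ is
constant, by the equality case of the Cauchy--Schwarz inequality. \qed

\section{A spectral characterization of local symmetry}

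It remains to prove Proposition \ref{bottom}. The idea of exploiting the
equality case in the Rayleigh quotient comes from \cite{L1} and \cite{L2}.
We apply it to powers of the Green function, so that no geometric
description of the Martin boundary is needed.

We use only the following general facts (\cite[Chapter 7]{P}). Almost
surely, $G(Z_t,\cdot)/G(Z_t,o)$ converges locally uniformly, with all
derivatives, to a positive harmonic function $k_\xi$. The laws $\nu_x$ of
the limit are mutually equivalent. Conditionally on $\xi$, the path is the
diffusion generated by $\Delta+2\nabla\ln k_\xi$.

\begin{proof}[Proof of Proposition \ref{bottom}]
If $h=0$, then $\ell=0$ by \eqref{ineq}. Assume $4\lambda_0=h>0$, and let
$X=\M$. The quadratic form $Q(u)=\int|\nabla u|^2-\frac h4\int u^2$ is
nonnegative on $H^1(X)$. Fix $x$, take $u_\e$ as in \eqref{energy}, and let
$\e\to0$. By Jensen's inequality and Lemma \ref{speed},
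\[
\int u_\e^2=\int_0^\infty\E_x\,e^{-2\e\rho(x,Z_t)}\,dt+O(1)
\ge\frac{1+o(1)}{2\e h}.
\]
Together with \eqref{energy}, this gives $Q(u_\e)=o(1/\e)$ and
$\|u_\e\|_{H^1}^2=O(1/\e)$.

Put $q(x,y)=|\nabla_y\ln G(x,y)|^2$. Let $\chi:X\to[0,1]$ be smooth, zero
near $\{G(x,\cdot)\ge1\}$ and equal to one outside a compact set. By the
Harnack inequality and interior estimates, $f=\chi\,(q(x,\cdot)-h)$ and its
gradient are bounded. So $Q(fu_\e)=O(1/\e)$, and the Cauchy--Schwarz
inequality for $Q$ gives $Q(u_\e,fu_\e)=o(1/\e)$. On the support of $\chi$
we have $-\Delta u_\e=(\frac14-\e^2)\,q\,u_\e$. Integrating by parts, we
obtain
\[
\int\chi\,(q-h)^2u_\e^2=o(1/\e).
\]
With $\Phi=\min(1,(q-h)^2)$, it follows that
\[
\e\int_0^\infty\E_x\big[\Phi(x,Z_t)\,e^{-2\e\rho(x,Z_t)}\big]\,dt
\longrightarrow0.
\]
Take $\e=1/T$. For $t\le T$ and $T\ge1$, we have
$\P_x(\rho(x,Z_t)>KT)\le C/K$. Letting $T\to\infty$ and then $K\to\infty$
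gives
\[
\frac1T\int_0^T\E_x\Phi(x,Z_t)\,dt\longrightarrow0.
\]

Integrate this over $x$ in a fundamental domain $\mathcal D$. The function
$\Phi$ is $\Gamma$-invariant and the heat kernel is symmetric, so
$\int_{\mathcal D}\E_x\Phi(x,Z_t)\,dx=\int_{\mathcal D}\E_x\Phi(Z_t,x)\,dx$.
Almost surely, $q(Z_t,x)\to|\nabla\ln k_\xi(x)|^2$. By bounded convergence,
\[
\int_{\mathcal D}\int
\min\big(1,(|\nabla\ln k_\xi(x)|^2-h)^2\big)\,d\nu_x(\xi)\,dx=0.
\]
The same holds on every translate of $\mathcal D$. Hence
$|\nabla\ln k_\xi|^2=h$ on all of $X$, for almost every $\xi$. The function
$\ln k_\xi$ is then $\sqrt h$-Lipschitz, and
$(\Delta+2\nabla\ln k_\xi)\ln k_\xi=h$. Conditioning on $\xi$, we conclude
that
\[
ht=\E_x\big[\ln k_\xi(Z_t)-\ln k_\xi(x)\big]\le\sqrt h\ \E_xd(x,Z_t).
\]
So $h\le\ell^2$, and the reverse inequality is in \eqref{ineq}.
\end{proof}

\end{document}
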